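\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\title{A Short Proof of the Maximal Velocity Estimate\\ for the Boson Star Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breteaux, Faupin and Grasselli proved that a solution of the boson star equation which starts in a convex set $X$ satisfies $\|\one_Y\psi_t\|_{L^2}\le e^{t-\dist(X,Y)}\|\psi_0\|_{L^2}$ for every convex set $Y$. We give a short, self-contained proof of their theorem. The inequality that controls the growth of a weighted mass remains true when the weight is replaced by its reciprocal, and this lets us truncate the exponential weight without any error term. For non-convex sets, the same argument removes a regularity assumption and lowers the known polynomial loss.
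\end{abstract}

\section{Introduction}

This note concerns the boson star equation
\begin{equation}\label{eq:bs}
i\partial_t\psi_t=\big(\jn+w*|\psi_t|^2\big)\psi_t,\qquad \jn:=\sqrt{1-\Delta},
\end{equation}
on $\R^d$, $d\ge3$, with a real interaction potential $w$. The equation arises as a mean-field limit for pseudo-relativistic bosons \cite{ES}, and its Cauchy problem is studied in \cite{Le,BFG}, among other works. The mass of the particles and the speed of light are set equal to $1$.

Since $\jn$ is non-local, solutions need not vanish outside the light cone. Breteaux, Faupin and Grasselli \cite[Theorem 2.4]{BFG} showed that they are exponentially small there: if $X$ and $Y$ are convex and $\psi_0$ vanishes outside $X$, then
\begin{equation}\label{eq:mve}
\|\one_Y\psi_t\|_{L^2}\le e^{t-\dist(X,Y)}\|\psi_0\|_{L^2}.
\end{equation}
Earlier maximal velocity bounds include \cite{APSS} for Schr\"odinger equations and \cite{AFPS} for the non-relativistic Hartree equation. Exponential bounds for linear equations with analytic dispersion relation, with non-sharp constants, are due to Sigal and Wu \cite{SW}.

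By a separation argument, \eqref{eq:mve} reduces to a bound on $\|e^{n\cdot x}\psi_t\|_{L^2}$ for a unit vector $n$. The difficulty is that this norm is not known in advance to be finite. In \cite{BFG}, the exponent is replaced by a bounded function $\ell_\varepsilon$, and two results from \cite{BFGa} are used. The first, proved by repeated resolvent expansions, bounds the operators $\Im(e^{\ell_\varepsilon}\jn e^{-\ell_\varepsilon})$ uniformly in $\varepsilon$, with an unspecified constant. The second identifies their weak limit. Gr\"onwall's lemma is then applied once to get finiteness and once more to get the sharp constant, and rough data are reached through the continuity of the non-linear flow. The recent many-body version \cite{BDFGL} follows the same scheme.

Here we use the bounded weight
\begin{equation}\label{eq:geps}
g_\varepsilon(x)=\frac1{\varepsilon+e^{-2n\cdot x}},
\end{equation}
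which satisfies the required commutator inequality with the sharp constant for \emph{every} $\varepsilon>0$. The reason is algebraic: the inequality is preserved under adding a constant to the weight and under taking reciprocals. The resolvent expansions, the weak limit, the first Gr\"onwall argument and the approximation of the data are then all unnecessary.

Several ingredients are borrowed. Conjugation by exponentials goes back to Combes and Thomas \cite{CT}. The reduction to a linear exponent is that of \cite{SW,FLSZ,BFG}, and the bound on the symbol in Lemma~\ref{lm:exp} appears in \cite{BFGa}. Truncations such as \eqref{eq:geps} are classical, see for instance \cite{K83}. Moreover, $g_\varepsilon$ is an affine function of a translate of $\tanh(n\cdot x)$, and Kato \cite{K91} proved that $i[f(-i\partial_x),\tanh x]\ge0$ whenever $f$ is bounded, real, and extends analytically to $|\Im z|<1$ with $\Im f(z)\Im z\ge0$; see also \cite{HK}. Our inequality for $g_\varepsilon$ is a variant of this fact for the unbounded functions $f(\xi)=\xi\pm\sqrt{1+\xi^2}$. We prove it directly, and no result of the papers mentioned so far is used in the proofs.

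Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains the two lemmas on weights and a standard bound on the Hartree potential. The velocity estimates are proved in Section~\ref{sec:proof}. The existence and scattering theories of \cite{BFG} are not revisited.

\section{Main results}\label{sec:main}

The scalar product of $L^2=L^2(\R^d)$ is linear in its second argument, and $\|\cdot\|$ is the associated norm. We write $L^{p,q}$ for the Lorentz spaces, $\mathcal M$ for the finite signed measures, and $\langle r\rangle=\sqrt{1+|r|^2}$. Solutions are understood in the sense of Duhamel's formula
\begin{equation}\label{eq:duh}
\psi_t=e^{-it\jn}\psi_0-i\int_0^te^{-i(t-\tau)\jn}V_\tau\psi_\tau\dd\tau,
\end{equation}
where $V_t=w*|\psi_t|^2$ in the case of \eqref{eq:bs}.

\subsection{Convex sets}

As in \cite{BFG}, let
\[
\mathcal W_{d,s}=\begin{cases}
L^{\frac d{2s},\infty}+L^\infty&\text{if }0\le s<\frac d2,\\
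\bigcup_{q>1}(L^{q,\infty}+L^\infty)&\text{if }s=\frac d2,\\
\mathcal M+L^\infty&\text{if }s>\frac d2,
\end{cases}
\]
so that $\mathcal W_{d,0}=L^\infty$. We consider solutions on an interval $I=[0,T_{\max})$ under either of the following assumptions.
\begin{itemize}
\item[(A)] $w\in\mathcal W_{d,s}$ and $\psi\in\mathcal C^0(I,H^s)$, for some $s\ge0$.
\item[(B)] $w\in L^{q,\infty}+L^\infty$ and $\psi\in\mathcal C^0(I,L^2)\cap L^2_{\mathrm{loc}}(I,L^{b,2})$, with $1<q<\infty$ and $\frac1q+\frac2b=1$.
\end{itemize}

\begin{theo}[Sharp maximal velocity estimate]\label{th:main}
Let $w$ be real and let $\psi$ be a solution of \eqref{eq:bs} satisfying \textup{(A)} or \textup{(B)}. If $X,Y\subset\R^d$ are non-empty convex sets and $\one_X\psi_0=\psi_0$, then
\[
\forall t\in[0,T_{\max}),\qquad\|\one_Y\psi_t\|\le e^{t-\dist(X,Y)}\|\psi_0\|.
\]
\end{theo}

\begin{rem}
This contains \cite[Theorem 2.4]{BFG}, which is stated for the solutions given by Theorems 2.2 and 2.3 of that paper. The former satisfy \textup{(A)}, and so do the latter if $w\in L^\infty$. Otherwise the latter belong to $L^a_{\mathrm{loc}}(I,L^{b,2})$ with $a\ge2$ and $\frac1q+\frac2b=1$, where $q=\frac{d+1}{4s}$, $q=\frac{d-1}2$ or $q>1$ in the three cases of \cite[Theorem 2.3]{BFG}. Hence they satisfy \textup{(B)}.
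\end{rem}

The structure of the non-linearity plays no role: Theorem~\ref{th:main} follows from the next statement, which holds in every dimension $d\ge1$.

\begin{theo}[Weighted estimate]\label{th:weighted}
Let $V$ be a real measurable function on $[0,T]\times\R^d$. Suppose that $\psi\in\mathcal C^0([0,T],L^2)$ satisfies $V\psi\in L^1([0,T],L^2)$ and \eqref{eq:duh}. Then, for all $n\in\R^d$ with $|n|\le1$ and all $t\in[0,T]$,
\begin{equation}\label{eq:weighted}
\|e^{n\cdot x}\psi_t\|\le e^t\,\|e^{n\cdot x}\psi_0\|,
\end{equation}
where both sides take values in $[0,\infty]$.
\end{theo}

\subsection{General sets}

\begin{prop}[Maximal velocity estimate without convexity]\label{pr:general}
There is a constant $C_d$, depending only on $d$, such that the following holds. Let $\psi$ be as in Theorem~\ref{th:main} or Theorem~\ref{th:weighted}, let $X,Y\subset\R^d$ be non-empty Borel sets, and assume that $\one_X\psi_0=\psi_0$. Then, on the interval of definition of $\psi$,
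\[
\|\one_Y\psi_t\|\le C_d\,\langle\dist(X,Y)\rangle^{\frac{3(d-1)}4}\,e^{t-\dist(X,Y)}\|\psi_0\|.
\]
\end{prop}

In \cite[Proposition 2.6]{BFG}, this bound is obtained with the exponent $d$ in place of $\frac{3(d-1)}4$, and only under (A) with $s\ge1$. That restriction serves to construct a unitary propagator, which we do not need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible weights}

\begin{definition}
A locally bounded measurable function $g:\R^d\to[0,\infty)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\big|\Im\langle gu,\jn u\rangle\big|\le\langle u,gu\rangle\qquad\text{for all }u\in\mathcal C_0^\infty(\R^d).
\end{equation}
\end{definition}

Non-negative constants are admissible because $\jn$ is symmetric, and a sum of admissible weights is admissible by the triangle inequality.

\begin{lemma}[Exponentials]\label{lm:exp}
If $|n|\le1$, then $e^{2n\cdot x}$ is admissible.
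\end{lemma}

\begin{proof}
For $\zeta=\xi+i\eta\in\mathbb C^d$ with $|\eta|\le1$, the number
\[
1+\zeta\cdot\zeta=1-|\eta|^2+|\xi|^2+2i\,\xi\cdot\eta
\]
has non-negative real part, which is positive if $|\eta|<1$. Its principal square root $\omega(\zeta)$ is therefore continuous for $|\eta|\le1$, holomorphic for $|\eta|<1$, and $O(\langle\xi\rangle)$. Write $\omega(\zeta)=\alpha+i\beta$. Then $\alpha^2\beta^2=(\xi\cdot\eta)^2\le|\xi|^2\le\alpha^2-\beta^2$. This forces $\beta=0$ if $\alpha=0$, and $\beta^2\le1$ otherwise. Thus $|\Im\omega|\le1$.

Let $u\in\mathcal C_0^\infty$. Its unitary Fourier transform $\hat u$ is entire, and $\hat u(\cdot+i\eta)$ is the Fourier transform of $e^{\eta\cdot x}u$. It decays rapidly, uniformly for bounded $\eta$. We have
\[
\langle e^{2n\cdot x}u,\jn u\rangle
=\int_{\R^d}\overline{\hat u(\xi+2in)}\,\omega(\xi)\,\hat u(\xi)\dd\xi
=\int_{\R^d}\omega(\xi+in)\,|\hat u(\xi+in)|^2\dd\xi .
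\]
The second equality is Cauchy's theorem, applied to $\zeta\mapsto\overline{\hat u(\bar\zeta+2in)}\,\omega(\zeta)\,\hat u(\zeta)$ in the variable parallel to $n$, in order to move the contour from $\R^d$ to $\R^d+in$. The imaginary part of the last integral is at most $\|\hat u(\cdot+in)\|^2=\|e^{n\cdot x}u\|^2$ in absolute value.
\end{proof}

The next observation is the key to the proof.

\begin{lemma}[Reciprocals]\label{lm:inv}
If $h$ is smooth, positive and admissible, then $1/h$ is admissible.
\end{lemma}

\begin{proof}
Given $u\in\mathcal C_0^\infty$, set $v=u/h\in\mathcal C_0^\infty$. Since $\jn$ is symmetric,
\[
\big|\Im\langle h^{-1}u,\jn u\rangle\big|=\big|\Im\langle\jn v,hv\rangle\big|\le\langle v,hv\rangle=\langle u,h^{-1}u\rangle.\qedhere
\]
\end{proof}

\subsection{The Hartree potential}

We use two standard facts on Lorentz spaces \cite[Chapter 2]{LR}: H\"older's inequality $\|f_1f_2\|_{L^1}\lesssim\|f_1\|_{L^{q,\infty}}\|f_2\|_{L^{q',1}}$ for $1<q<\infty$, and the embedding $H^\sigma\hookrightarrow L^{b,2}$ for $0<\sigma<\frac d2$ and $\frac1b=\frac12-\frac\sigma d$.

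\begin{lemma}\label{lm:V}
Under \textup{(A)} or \textup{(B)}, the potential $V_t=w*|\psi_t|^2$ satisfies $\int_0^T\|V_t\|_{L^\infty}\dd t<\infty$ for all $T<T_{\max}$. In particular, $V\psi\in L^1([0,T],L^2)$.
\end{lemma}

\begin{proof}
Write $w=w_1+w_\infty$ with $w_\infty\in L^\infty$. The contribution of $w_\infty$ is at most $\|w_\infty\|_{L^\infty}\|\psi_t\|^2$, which settles the case $s=0$ of (A). Under (B), we have $q'=b/2$, so that
\[
\|w_1*|\psi_t|^2\|_{L^\infty}\lesssim\|w_1\|_{L^{q,\infty}}\big\||\psi_t|^2\big\|_{L^{b/2,1}}\lesssim\|w_1\|_{L^{q,\infty}}\|\psi_t\|_{L^{b,2}}^2,
\]
and this is integrable on $[0,T]$. If (A) holds with $0<s\le\frac d2$, then $w_1\in L^{q,\infty}$ for some $q\in(1,\infty)$ with $\frac d{2q}\le s$, and (B) follows from $H^{d/(2q)}\hookrightarrow L^{b,2}$. If $s>\frac d2$, we use $\|w_1*|\psi_t|^2\|_{L^\infty}\le\|w_1\|_{\mathcal M}\|\psi_t\|_{L^\infty}^2$ and $H^s\hookrightarrow L^\infty$.
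\end{proof}

\section{Maximal velocity estimates}\label{sec:proof}

\subsection{Convex sets}

\begin{lemma}\label{lm:gronwall}
Let $\psi$ be as in Theorem~\ref{th:weighted} and let $g$ be bounded and admissible. Then
\[
\forall t\in[0,T],\qquad\langle\psi_t,g\psi_t\rangle\le e^{2t}\langle\psi_0,g\psi_0\rangle.
\]
\end{lemma}

\begin{proof}
Since $g$ is bounded, \eqref{eq:adm} extends by density to all $u\in H^1$. Let $P_R$ be the Fourier projection onto $\{|\xi|\le R\}$, and set $u_t=P_R\psi_t\in H^1$. By \eqref{eq:duh} and the boundedness of $\jn P_R$, the map $t\mapsto u_t\in L^2$ is absolutely continuous, and $i\partial_tu_t=\jn u_t+P_R(V_t\psi_t)$ for almost every $t$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\langle u_t,gu_t\rangle
=2\Im\big\langle gu_t,\jn u_t+P_R(V_t\psi_t)\big\rangle
\le2\langle u_t,gu_t\rangle+2\Im\langle gu_t,P_R(V_t\psi_t)\rangle,
\]
and therefore
\[
e^{-2t}\langle u_t,gu_t\rangle\le\langle u_0,gu_0\rangle+2\int_0^te^{-2\tau}\Im\langle gu_\tau,P_R(V_\tau\psi_\tau)\rangle\dd\tau.
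\]
Let $R\to\infty$. The integrand is dominated by $\|g\|_{L^\infty}\|\psi_\tau\|\,\|V_\tau\psi_\tau\|$, which is integrable. It converges to $e^{-2\tau}\Im\int gV_\tau|\psi_\tau|^2\dd x$, which vanishes because $V$ is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
Let $\varepsilon>0$. By Lemma~\ref{lm:exp}, the weight $\varepsilon+e^{-2n\cdot x}$ is admissible. By Lemma~\ref{lm:inv}, so is its reciprocal $g_\varepsilon$. As $g_\varepsilon\le\varepsilon^{-1}$, Lemma~\ref{lm:gronwall} gives
\[
\int_{\R^d}\frac{|\psi_t|^2}{\varepsilon+e^{-2n\cdot x}}\dd x\le e^{2t}\int_{\R^d}\frac{|\psi_0|^2}{\varepsilon+e^{-2n\cdot x}}\dd x.
\]
Monotone convergence as $\varepsilon\downarrow0$ yields \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $D=\dist(X,Y)$ and let $z$ be the point of smallest norm in the closed convex set $\overline{Y-X}$. Then $|z|=D$ and $z\cdot(y-x)\ge D^2$ for all $x\in X$, $y\in Y$. Take $n=z/D$ if $D>0$ and $n=0$ if $D=0$. In both cases $c:=\sup_{x\in X}n\cdot x$ is finite and $n\cdot y\ge c+D$ on $Y$. By Lemma~\ref{lm:V}, Theorem~\ref{th:weighted} applies on $[0,T]$ for every $T<T_{\max}$, and we obtain
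\[
e^{c+D}\|\one_Y\psi_t\|\le\|e^{n\cdot x}\psi_t\|\le e^t\|e^{n\cdot x}\psi_0\|\le e^{t+c}\|\psi_0\|.\qedhere
\]
\end{proof}

\subsection{General sets}

Admissibility is invariant under translations. By Fubini's theorem, it also passes to integrals of admissible weights against a positive measure, provided that the result is locally bounded. This allows us to build a weight adapted to an arbitrary set $Y$.

\begin{proof}[Proof of Proposition~\ref{pr:general}]
Let $\nu$ be the uniform probability measure on the unit sphere of $\R^d$, and set
\[
h(x)=\int e^{2n\cdot x}\dd\nu(n).
\]
This function is smooth and positive, and it is admissible by Lemma~\ref{lm:exp}. Hence $1/h$ is admissible by Lemma~\ref{lm:inv}. For $x\ne0$, the cap $\big|n-\frac x{|x|}\big|\le\langle x\rangle^{-1/2}$ has measure $\gtrsim\langle x\rangle^{-(d-1)/2}$, and on it $2n\cdot x=2|x|-|x|\,\big|n-\frac x{|x|}\big|^2\ge2|x|-1$. Thus
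\begin{equation}\label{eq:h}
e^{-2|x|}\le\frac1{h(x)}\lesssim\langle x\rangle^{\frac{d-1}2}e^{-2|x|}.
\end{equation}
Here and below the implicit constants depend only on $d$. The weight
\[
g(x)=\int_{\{z\,:\,\dist(z,Y)<1\}}\frac{\mathrm dz}{h(x-z)}
\]
is bounded by $\|1/h\|_{L^1}<\infty$, and it is admissible. If $x\in Y$, the domain of integration contains the open unit ball centered at $x$, so $g(x)\gtrsim1$ by \eqref{eq:h}. If $x\in X$ and $D=\dist(X,Y)$, then $|x-z|\ge D-1$ on the domain of integration, so
\[
g(x)\lesssim\int_{\max(D-1,0)}^\infty\langle r\rangle^{\frac{3(d-1)}2}e^{-2r}\dd r\lesssim\langle D\rangle^{\frac{3(d-1)}2}e^{-2D}.
\]
Lemma~\ref{lm:gronwall}, together with Lemma~\ref{lm:V} in the non-linear case, now gives
\[
\|\one_Y\psi_t\|^2\lesssim\langle\psi_t,g\psi_t\rangle\le e^{2t}\langle\psi_0,g\psi_0\rangle\lesssim\langle D\rangle^{\frac{3(d-1)}2}e^{2(t-D)}\|\psi_0\|^2.\qedhere
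\]
\end{proof}

\end{document}
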